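\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title[The inverse problem for Nahm sums]{Positive Recurrences and the Inverse Problem for Nahm Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

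\begin{document}

\begin{abstract}
We determine which modular functions are sums of Nahm sums. Let $f$ be a
modular function for a congruence subgroup, holomorphic on the upper
half-plane. We prove that $f$ is a finite sum of positive-definite Nahm sums
in a common base $q^M$ if and only if its Fourier coefficients are
nonnegative integers.

The proof first writes pieces of $f$ as signed integer combinations of Nahm
sums that belong to one recurrence and grow at the same rate as $f$. It then
shows that all signs disappear when the recurrence is iterated far enough.
The negative terms that survive the iteration are removed by an identity
expressing $(2-q)(-q;q)_\infty$ as a sum of two Nahm sums of rank four.

In particular, every irreducible character of a strongly rational vertex
operator algebra is a finite sum of Nahm sums in a base $q^M$. With finite
sums and this change of base allowed, this solves the problem of Nahm,
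Recknagel and Terhoeven of finding Andrews--Gordon type sum forms for the
characters of an arbitrary rational conformal field theory.
\end{abstract}

\subjclass[2020]{11F03, 11P84, 11F27, 33D15; Secondary 17B69}
\keywords{Nahm sums, modular functions, fermionic formulas, contiguous
relations, theta series, positivity}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Nahm sums and the inverse of Nahm's problem}
Let $A$ be a rational positive-definite symmetric $r\times r$ matrix, and let
$B\in\Q^r$ and $C\in\Q$. The \emph{Nahm sum} with these data is
\begin{equation}\label{eq:nahm}
  f_{A,B,C}(q)=\sum_{n\in\Z_{\ge0}^r}
  \frac{q^{\frac12n^TAn+B^Tn+C}}{(q;q)_{n_1}\cdots(q;q)_{n_r}},
  \qquad (a;q)_n=\prod_{j=0}^{n-1}(1-aq^j).
\end{equation}
We allow $r=0$, which gives $q^C$. Nahm's problem \cite{Nahm,Zagier} is to
decide when \eqref{eq:nahm} is modular. Rank one was settled by Terhoeven and
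Zagier \cite{Zagier}, and a classification in rank two is given in the recent
preprint \cite{HB}. In general rank, Calegari, Garoufalidis and Zagier
\cite{CGZ} proved a necessary condition in terms of the Bloch group.

This paper concerns the inverse question: which modular functions can be
expressed through Nahm sums? In 1992 Nahm, Recknagel and Terhoeven \cite{NRT}
posed the problem of writing at least one character of any conformal field
theory in a sum form like that of the Andrews--Gordon identities. Their aim
was a dilogarithm formula for the central charge of every rational theory.
Kedem, Klassen, McCoy and Melzer \cite{KKMM} proposed such \emph{fermionic}
formulas for many series of models. Berkovich and McCoy \cite{BM} called the
common shape of these formulas, which also admits Gaussian binomials and
congruence conditions, the universal chiral partition function. Proofs are
known for particular families, for example for all Virasoro minimal models
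\cite{BMS,Welsh}, where a character is in general a finite sum of fermionic
forms. Further candidates come from three-dimensional gauge theory
\cite{GKPS}. We know of no earlier theorem producing sums of the form
\eqref{eq:nahm} for all rational theories.

The obstacle is the absence of signs. Identities between modular functions
usually involve cancellation, whereas in a sum of Nahm sums no summand can
have larger coefficients than the total. We show that, after a change of
base, nonnegativity and integrality of the coefficients are the only
constraints.

\subsection{The positive recurrence method}
Suppose that a vector $X^{(l)}$ of Nahm sums satisfies a recurrence
$X^{(l)}=\Pi_lX^{(l+1)}$, where the entries of $\Pi_l$ are Laurent
polynomials with nonnegative coefficients. A signed combination $F=PX^{(0)}$
can then be rewritten as
\[
  F=P\,\Pi_0\cdots\Pi_{L-1}\,X^{(L)}.
\]
If $X^{(L)}$ tends to $(1,\dots,1)^T$, the low-order terms of the new
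coefficients are governed by $F$ itself. Their values at $q=1$ are governed by
the behaviour of $F$ as $q\to1$. To turn this information into a formula
without signs we need three things:
\begin{itemize}
\item[\textbf{S1.}] a dissection of the modular function into pieces whose
  largest pole lies at the cusp $0$;
\item[\textbf{S2.}] for each piece, a signed integral expression in one
  recurrence whose members have exactly the growth rate of that piece;
\item[\textbf{S3.}] a proof that finitely many steps of the recurrence,
  together with one extra identity, remove all signs.
\end{itemize}

\subsection{General contributions}
Steps S2 and S3 rest on the following results. Put $u=(-q;q)_\infty$.
\begin{itemize}
\item[\textbf{G1.}] If $P\in\Z[q^{\pm1}]$ satisfies $P(1)>0$ and $uP$ has
  nonnegative coefficients, then $uP$ is a finite sum of Nahm sums in some
  base $q^M$ (Theorem~\ref{thm:euler}).
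\item[\textbf{G2.}] The same holds for $u$ times a signed combination of the
  members of a suitable recurrence (Theorem~\ref{thm:transfer}).
\item[\textbf{G3.}] A modular function with integer coefficients is an
  \emph{integer} combination of theta series divided by a power of
  $\Delta(M\tau)$, with control of the growth rate
  (Theorem~\ref{thm:integral}).
\end{itemize}
Iterating a Rogers--Ramanujan type recurrence towards its limit goes back to
Schur and is central to \cite{AB}. Goswami \cite{Goswami} uses such limits to
evaluate Nahm sums. Results G1 and G2 are also related to the positivity
theorems of P\'olya and Handelman \cite{Handelman}, in which a fixed
multiplier is iterated. Here the multiplier changes at each step.

\subsection{Application: modular functions and rational characters}
Write $e(x)=e^{2\pi ix}$ and $q^x=e(x\tau)$. By a \emph{modular function} we
mean a holomorphic function on the upper half-plane that is invariant under a
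congruence subgroup of $\SL_2(\Z)$ and meromorphic at the cusps.

\begin{theorem}[Main theorem]\label{thm:main}
For a modular function $f$ the following are equivalent.
\begin{enumerate}
\item The Fourier coefficients of $f$ at $\infty$ are nonnegative integers.
\item There are an integer $M\ge1$ and finitely many rational triples
  $(A_\nu,B_\nu,C_\nu)$, not necessarily distinct, with each $A_\nu$
  symmetric and positive definite, such that
  \begin{equation}\label{eq:main}
    f=\sum_\nu f_{A_\nu,B_\nu,C_\nu}(q^M).
  \end{equation}
\end{enumerate}
\end{theorem}

Clearly (2) implies (1). A vertex operator algebra is \emph{strongly rational}
if it is simple, self-dual, of CFT type, rational and $C_2$-cofinite. The
characters of its irreducible modules are modular functions in our sense, by
Zhu \cite{Zhu} and Dong, Lin and Ng \cite{DLN}. Their coefficients are
dimensions, so we obtain:

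\begin{corollary}\label{cor:voa}
The character of every irreducible module of a strongly rational vertex
operator algebra has the form \eqref{eq:main}. In particular this holds for
the moonshine function $j-744$.
\end{corollary}

\subsection{What is proved and what is not}
The sums in \eqref{eq:main} contain no signs, Gaussian binomials or congruence
conditions. On the other hand, we do not obtain a single Nahm sum, and we do
not claim that the summands are modular. The ranks and the integer $M$
produced by the proof are very large. For general $f$ one cannot take $M=1$;
whether one can for characters is not decided here
(Section~\ref{sec:consequences}). No computer calculation is used.

\subsection{Outline}
Section~\ref{sec:prelim} collects notation and quoted results.
Section~\ref{sec:general} proves G1 and G2, and Section~\ref{sec:rec} supplies
the recurrences to which they are applied. Section~\ref{sec:theta} proves G3.
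The dissection is carried out in Section~\ref{sec:dissect}, and
Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:consequences} gives consequences and open questions. The
appendices contain an exponent calculation, the change of base, and a local
limit estimate.

\section{Series, cusps, and auxiliary products}\label{sec:prelim}

\subsection{The Nahm semiring}
We write $F[x]$ for the coefficient of $q^x$ in $F$, and $F\succeq0$ if all
coefficients are nonnegative. Let $\KK$ be the set of finite, possibly empty,
sums of series
\begin{equation}\label{eq:mixed}
  \sum_{n\in\Z_{\ge0}^r}
  \frac{q^{\frac12n^TAn+B^Tn+C}}{\prod_i(q^{d_i};q^{d_i})_{n_i}},
  \qquad d_i\in\Q_{>0},
\end{equation}
with $A,B,C$ as in \eqref{eq:nahm}. It contains all monomials $q^C$, and it is
closed under sums, products and substitutions $q\mapsto q^s$ with
$s\in\Q_{>0}$. Every element of $\KK$ has the form \eqref{eq:main}
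(Appendix~\ref{app:base}), so our goal is to show that $f\in\KK$. We use the
identities of Euler and of the Durfee rectangle \cite{Andrews,VZ}:
\begin{equation}\label{eq:classical}
  (-z;q)_\infty=\sum_{n\ge0}\frac{q^{\binom n2}z^n}{(q;q)_n},
  \qquad
  \frac1{(q;q)_\infty}
  =\sum_{\substack{i,j\ge0\\ i-j=n}}\frac{q^{ij}}{(q;q)_i(q;q)_j}
  \quad(n\in\Z).
\end{equation}
The first shows that $(-q^r;q^s)_\infty\in\KK$.

\subsection{Pole orders}
Let $\MM$ be the ring of modular functions with integer coefficients. Let
$\eta$ be Dedekind's function and $\Delta=\eta^{24}$. For a nonzero weakly
holomorphic modular form $g$ of integer weight and a cusp $\xi=\gamma\infty$,
with $\gamma\in\SL_2(\Z)$, define $\rho_\xi(g)$ by requiring that the
expansion of $g|\gamma$ begin with a nonzero multiple of
$q^{-\rho_\xi(g)/24}$. Put $\rho_\xi(0)=-\infty$. Then $\rho_\xi$ is additive
on products, $\rho_\xi(1/\Delta)=24$, and $\rho_\xi(g)$ takes finitely many
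values as $\xi$ varies. If $\xi=a/m$ in lowest terms, $\beta$ is an integer
matrix of positive determinant, and $\delta$ is the gcd of the entries of
$\beta(a,m)^T$, then
\begin{equation}\label{eq:rho}
  \rho_\xi(g|\beta)=\frac{\delta^2}{\det\beta}\,\rho_{\beta\xi}(g).
\end{equation}
For $g$ of weight zero let $\mu(g)$ be the leading coefficient of
$g(-1/\tau)$. With $q=e^{-t}$,
\begin{equation}\label{eq:asym}
  g\sim\mu(g)\,e^{\pi^2\rho_0(g)/(6t)}\qquad(t\to0^+).
\end{equation}

We quote Shimura's theorem \cite[\S6.2]{ShimuraBook}. Let $g$ be a modular
function for $\Gamma(L)$ with rational coefficients. For $\gamma\in\SL_2(\Z)$
the coefficients of $g\circ\gamma$ lie in $\Q(e(1/L))$. The automorphism
$e(1/L)\mapsto e(\lambda/L)$ sends $g\circ\gamma$ to $g\circ\gamma'$, where
$\gamma'\equiv\sm{1}{0}{0}{\lambda}^{-1}\gamma\sm{1}{0}{0}{\lambda}\pmod L$.

Call $g\in\MM$ \emph{$N$-pure} if it is invariant under some $\Gamma(N^j)$ and
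its exponents lie in a single class modulo $\Z$. Call a cusp $a/m$
\emph{$N$-regular} if $\gcd(m,N)=1$.

\begin{lemma}[Conjugate cusps]\label{lem:galois}
If $g$ is $N$-pure and $\xi$ is $N$-regular, then $\rho_\xi(g)=\rho_0(g)$.
\end{lemma}

\begin{proof}
Modulo $N^j$ we have
$\sm{a}{b}{m}{d}\equiv\sm{1}{a/m}{0}{1}\sm{0}{-1/m}{m}{0}\sm{1}{d/m}{0}{1}$.
The first factor multiplies $g$ by a root of unity, and the third does not
change orders. By Shimura's theorem the second turns $g$ into a Galois
conjugate of $g(-1/\tau)$.
\end{proof}

\subsection{Generalized eta functions}
For $0<a<N$ put
\[
  g_{a,N}=q^{\frac{a^2}{2N}-\frac a2+\frac N{12}}
  (q^a;q^N)_\infty(q^{N-a};q^N)_\infty .
\]
These are rescaled Siegel functions \cite[Ch.~2]{KL}. They are units of $\MM$,
invariant under $\Gamma(12N^3)$, and
\begin{equation}\label{eq:gS}
  g_{a,N}(-1/\tau)=2\sin\frac{\pi a}N\;q^{1/(12N)}
  \prod_{n\ge1}\Bigl(1-2\cos\frac{2\pi a}N\,q^{n/N}+q^{2n/N}\Bigr).
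\end{equation}

\begin{lemma}[Integral generators]\label{lem:gen}
Let $N\ge6$ be even and let $g\in\MM$ be invariant under $\Gamma_1(N)$. Then
$g$ is a polynomial over $\Z$ in the functions $g_{a,N}^{\pm1}$. If $g\ne0$,
then $\mu(g)$ lies in the ring $\OO_N=\Z[2\cos(\pi/N),1/N]$.
\end{lemma}

\begin{proof}
Let $Y$ be the scheme over $\Z$ that classifies elliptic curves with a section
$\mathsf P$ that is killed by $N$ and has exact order $N$ in every fibre.
Division by $\mathsf P$ identifies $Y$ with the moduli scheme of elliptic
curves with an embedding of $\mu_N$. The $q$-expansion principle for this
scheme \cite[Ch.~II]{Katz}, \cite[\S12.3]{DI} states that a regular function
on $Y_\CC$ is defined over $\Z$ if its value at $(\mathrm{Tate}(q^N),q)$ lies
in $\Z((q))$. So $g$ is a regular function on $Y$.

Every such pair has a unique Tate normal form
$y^2+(1-\mathsf c)xy-\mathsf by=x^3-\mathsf bx^2$ with $\mathsf P=(0,0)$. Let
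$\mathsf d$ be its discriminant and $\psi_n$ the $n$th division polynomial
evaluated at $\mathsf P$. The condition $N\mathsf P=0$ is closed, so the
coordinate ring of $Y$ is a quotient of
$\Z[\mathsf b,\mathsf c,(\mathsf d\psi_2\cdots\psi_{N-1})^{-1}]$. Here
$\mathsf b=-\psi_2$ and $\mathsf c=-\psi_4/\psi_2^5$. With $g_n=g_{n,N}$ and
$\mathsf t=g_1^2g_3/g_2^3$ one has $\psi_n=\pm\mathsf t^{n^2-1}g_n/g_1$ and
$\mathsf d=(\mathsf tg_1)^{12}$ \cite[\S\S2.1,~3.2]{Streng}. This proves the
first claim.

Since $N$ is even, the numbers $2\sin(\pi a/N)$ with $0<a<N$ lie in $\OO_N$.
They are units, because their product is $N$. The second claim now follows
from \eqref{eq:gS}.
\end{proof}

\section{The general positivity framework}\label{sec:general}

\subsection{An identity that absorbs negative terms}
\begin{proposition}\label{prop:gadget}
The series $(2-q)(-q;q)_\infty$ is a sum of two rank-four Nahm sums in the
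base $q^4$.
\end{proposition}

\begin{proof}
For $k\in\Z$ put
\begin{equation}\label{eq:ak}
  a_k=\frac{(-q;q^2)_\infty}{(q^4;q^4)_\infty}
  \sum_{n\in\Z}\frac{q^{(2n+k)(2n+k+1)}}{1+q^{4n+1}}.
\end{equation}
Each $a_k$ is a rank-four Nahm sum in the base $q^4$
(Appendix~\ref{app:exp}). Replacing $k$ by $k+1$ raises the exponent by
$4n+2k+2$, so the denominators $1+q^{4n+1}$ cancel in
$a_k+q^{-2k-1}a_{k+1}$. The map $m\mapsto-1-m$ preserves $m(m+1)$ and reverses
parity. With Gauss's identity this gives
\[
  \sum_{m\equiv k\ (2)}q^{m(m+1)}=\sum_{m\ge0}q^{m(m+1)}
  =(q^4;q^4)_\infty(-q^2;q^2)_\infty .
\]
Hence
\[
  a_k+q^{-2k-1}a_{k+1}=u\qquad(k\in\Z).
\]
Add the cases $k=-1$ and $k=1$, and subtract $q$ times the case $k=0$. The
result is $(2-q)u=a_{-1}+q^{-3}a_2$.
\end{proof}

\subsection{Polynomial multiples of Euler's product}
Let $u_L=(-q;q)_L$. This is a palindromic polynomial of degree
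$d_L=L(L+1)/2$. We allow $L=\infty$, with $u_\infty=u$ and $d_\infty=\infty$.
The following estimate is proved in Appendix~\ref{app:ratio}.

\begin{lemma}[Ratio limit]\label{lem:ratio}
For fixed $j\in\Z$ we have $u_L[n+j]/u_L[n]\to1$ as $\min(n,d_L-n)\to\infty$,
uniformly in $L\le\infty$.
\end{lemma}

\begin{theorem}\label{thm:euler}
If $P\in\Z[q^{\pm1}]$ satisfies $P(1)>0$ and $uP\succeq0$, then $uP\in\KK$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ratio} there is an $n_0$, independent of $L$, such that
\[
  (u_LP)[n]\ge\tfrac12u_L[n]\qquad(n_0\le n\le d_L-n_0).
\]
For large $L$ and $n<n_0$ we have $(u_LP)[n]=(uP)[n]\ge0$. So negative
coefficients of $u_LP$ occur only for $n>d_L-n_0$. Call them $-h_n$. Since
$u_L[d_L-n]=u_L[n]\le u[n]$, we have $\sum h_n\le h$ for a constant $h$
independent of $L$.

Fix $n_*\ge n_0$ with $u[n_*]\ge4h$. For large $L$ we have
$(u_LP)[n_*]\ge2h$, and therefore
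\[
  u_LP=P_++\sum_nh_n\,q^{n_*}(2-q^{\,n-n_*}),
  \qquad P_+\in\Z_{\ge0}[q^{\pm1}],
\]
with $n-n_*>L$ in every term. Multiply this by $(-q^{L+1};q)_\infty\in\KK$.
For $s>L$ the factorization
\[
  (-q^{L+1};q)_\infty=\prod_{r=L+1}^{L+s}(-q^r;q^s)_\infty
\]
contains the factor $(-q^s;q^s)_\infty$. By Proposition~\ref{prop:gadget},
$(2-q^s)(-q^{L+1};q)_\infty\in\KK$. Hence $uP\in\KK$.
\end{proof}

\subsection{Transfer systems}
Let $E$ be the $d\times d$ matrix whose first column consists of ones and
whose other entries are zero.

\begin{definition}\label{def:system}
A \emph{transfer system} of step $s\in\Z_{\ge1}$ is a sequence of column
vectors $X^{(l)}$, $l\ge0$, with $d$ nonzero entries in $\KK\cap\Z((q))$, such
that:
\begin{enumerate}
\item $X^{(l)}=\bigl(E+R(q^{sl},q)\bigr)X^{(l+1)}$, where $R(x,q)$ is a fixed
  matrix over $x\,\Z_{\ge0}[x,q^{\pm1}]$;
\item the matrix $W=E+R(1,1)$ is irreducible;
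\item for each $j$, the $q$-order of $X^{(l)}_j-1$ tends to infinity with $l$.
\end{enumerate}
\end{definition}

Since $W_{11}>0$, the matrix $W$ is primitive. Since $E^2=E$, grouping
consecutive steps replaces $s$ by any multiple of $s$. Transfer systems are
therefore closed under tensor products. They are also closed under
$q\mapsto q^M$.

\begin{theorem}[Positivity theorem]\label{thm:transfer}
Let $X^{(l)}$ be a transfer system, let $P$ be a row vector over
$\Z[q^{\pm1}]$, and put $F=u\,PX^{(0)}$. Suppose that $F\succeq0$ and that
$F/(uX_1^{(0)})$ has a positive limit as $q\to1^-$. Then $F\in\KK$.
\end{theorem}

\begin{proof}
Let $\Pi^{(l)}$ be the product of the first $l$ matrices of the recurrence,
and put $P^{(l)}=P\,\Pi^{(l)}$. Then $F=\sum_juP^{(l)}_jX^{(l)}_j$. By
Theorem~\ref{thm:euler} it suffices to find $L$ such that $P_j^{(L)}(1)>0$ and
$uP_j^{(L)}\succeq0$ for all $j$.

\smallskip\noindent\emph{Step 1: the values at $q=1$.}
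Take $l$ such that $W^l$ has positive entries. For $0<q<1$ the quotient
$F/(uX_1^{(0)})$ is a weighted average of the numbers
$P^{(l)}_j(q)/\Pi^{(l)}_{1j}(q)$. As $q\to1$ these tend to
$(P(1)W^l)_j/(W^l)_{1j}$. By the Perron--Frobenius theorem, the latter
quotients have a common limit as $l\to\infty$. This must be the limit of
$F/(uX_1^{(0)})$, so it is positive. Hence there is an $l_0$ such that
$P_j^{(l)}(1)>0$ for all $j$ and all $l\ge l_0$.

\smallskip\noindent\emph{Step 2: paths.}
Form a directed multigraph on $\{1,\dots,d\}$. Each vertex $i$ has one
\emph{free} edge $i\to1$, of cost $0$. Each monomial $x^aq^b$ of $R_{ij}$,
counted with multiplicity, gives a \emph{paid} edge $i\to j$, whose cost at
time $l$ is $asl+b$. After enlarging $l_0$, there is an integer $C\ge1$ such
that every paid edge at a time $l\ge l_0$ has cost between $l/2$ and $Cl$. Let
$\Gamma_L$ be the set of paths with edges at the times $l_0,\dots,L-1$. Write
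$i(\gamma)$ for the initial vertex of a path and $|\gamma|$ for its total
cost.

Split $uP_i^{(l_0)}=G_i-H_i$ into its positive and negative parts. By
Lemma~\ref{lem:ratio} its coefficients are asymptotic to
$P_i^{(l_0)}(1)\,u[n]$, which grows faster than any power of $n$. So there are
$n_0,h\ge1$ such that, for all $i$, the series $G_i$ and $H_i$ have order at
least $-n_0$, the degree of $H_i$ is at most $n_0$, its coefficients are at
most $h$, and $G_i[n]\ge n^2$ for $n\ge n_0$. For a set $\Gamma$ of paths put
\[
  G_\Gamma=\sum_{\gamma\in\Gamma}q^{|\gamma|}G_{i(\gamma)},
  \qquad
  H_\Gamma=\sum_{\gamma\in\Gamma}q^{|\gamma|}H_{i(\gamma)}.
\]
Then $uP_j^{(L)}=G_\Gamma-H_\Gamma$, where $\Gamma$ consists of the paths of
$\Gamma_L$ that end at $j$.

Suppose that $i(\gamma')=i(\gamma)=i$ and $|\gamma'|\le|\gamma|-l/2$, where
$l\ge4n_0$. If $H_i[n-|\gamma|]\ne0$, then $n-|\gamma'|\ge l/4\ge n_0$.
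Therefore
\begin{equation}\label{eq:absorb}
  H_i\bigl[n-|\gamma|\bigr]\le\frac{16h}{l^2}\,G_i\bigl[n-|\gamma'|\bigr]
  \qquad\text{for all }n.
\end{equation}

Put $D=4dC+1$, and let $b$ be the number of paths of length $D$. Consider $D$
consecutive paid edges beginning at a time $l\ge D$. Replace them by free
edges followed by a shortest path from $1$ to their final vertex. We call this
a \emph{shortcut}. The old segment costs at least $Dl/2$. The new one contains
a free edge and costs at most $dC(l+D)\le2dCl$. So a shortcut saves at least
$l/2$.

\smallskip\noindent\emph{Step 3: the sum over all endpoints.}
Put $Z_L=G_{\Gamma_L}-H_{\Gamma_L}=\sum_juP^{(L)}_j$. Choose
$l_1\ge\max(l_0,D,4n_0)$ such that $16hb\sum_{l\ge l_1}l^{-2}\le\frac12$.

Suppose that $\gamma\in\Gamma_L$ has a paid edge at a time $l\ge l_1$, and
take the least such $l$. If the run of paid edges starting there has length at
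least $D$, apply a shortcut. Otherwise the run is followed by a free edge or
by the end of the path, and we replace it by free edges. In both cases we get
a path $\gamma'\in\Gamma_L$ to which \eqref{eq:absorb} applies. It differs
from $\gamma$ only at the times $l,\dots,l+D-1$, so for each $l$ at most $b$
paths give the same $\gamma'$. Summing \eqref{eq:absorb} shows that these
paths contribute at most $\frac12G_{\Gamma_L}[n]$ to $H_{\Gamma_L}[n]$.

All other paths cost at most $Cl_1^2$. With $n_1=Cl_1^2+n_0$ we obtain
\begin{equation}\label{eq:slack}
  Z_L[n]\ge\tfrac12G_{\Gamma_L}[n]\qquad(n>n_1).
\end{equation}
The series $uP_j^{(L)}$ have order at least $-n_0$. By
Definition~\ref{def:system}(3), $Z_L[n]=F[n]\ge0$ for $n\le n_1$ once $L$ is
large. Hence $Z_L\succeq0$ for all large $L$.

\smallskip\noindent\emph{Step 4: a fixed endpoint.}
Fix $j$, let $L$ be large, and put $l=L-D$. Split the paths of $\Gamma_L$ that
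end at $j$ into the set $\Gamma'$ of those with a free edge among their last
$D$ edges, and its complement $\Gamma''$. A path in $\Gamma'$ consists of an
arbitrary path of $\Gamma_{L'}$, then its last free edge, at a time
$L'\ge l$, and then a possibly empty tail $\sigma$ of paid edges from $1$ to
$j$. The tail determines $L'=L'(\sigma)$, and
\[
  G_{\Gamma'}-H_{\Gamma'}=\sum_\sigma q^{|\sigma|}Z_{L'(\sigma)} .
\]
A shortcut at time $l$ maps $\Gamma''$ to $\Gamma'$, at most $b$ to one. If
$\gamma\in\Gamma''$ contributes to $H_{\Gamma''}[n]$ and its image $\gamma'$
has tail $\sigma$, then $n-|\sigma|\ge n-|\gamma'|\ge l/4>n_1$. By
\eqref{eq:absorb} and Step~3,
\[
  H_{\Gamma''}[n]\le\frac{16hb}{l^2}
  \sum_{\sigma:\ n-|\sigma|>n_1}G_{\Gamma_{L'(\sigma)}}\bigl[n-|\sigma|\bigr]
  \le\sum_\sigma Z_{L'(\sigma)}\bigl[n-|\sigma|\bigr].
\]
Thus $G_{\Gamma'}-H_{\Gamma'}-H_{\Gamma''}\succeq0$, and so
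$uP_j^{(L)}\succeq0$.
\end{proof}

\section{Three transfer systems}\label{sec:rec}

The simplest example is the \emph{Euler system} $X^{(l)}=(-q^{l+1};q)_\infty$,
with $d=s=1$ and $R=xq$. We need two more.

\subsection{Unary theta series}
For an even integer $\alpha\ge2$ and $a,b\in\Z$ put
\[
  T(a,b)=\sum_{i,j\ge0}
  \frac{q^{\alpha(i-j)^2/2+ij+ai+bj}}{(q;q)_i(q;q)_j}.
\]
The quadratic part equals $(\frac\alpha2-\frac14)(i-j)^2+\frac14(i+j)^2$, so
$T(a,b)\in\KK$. As in \cite{Zagier}, the second identity in
\eqref{eq:classical} gives
\begin{equation}\label{eq:Ttheta}
  T(a,-a)=\frac1{(q;q)_\infty}\sum_{n\in\Z}q^{\alpha n^2/2+an}.
\end{equation}
The contiguous relation for Nahm sums (\cite[Theorem~3.1]{Goswami}; see also
\cite{Chern}) is obtained by cancelling $1-q^i$ or $1-q^j$ and shifting the
index. Here it reads
\begin{align}
  T(a,b)&=T(a+1,b)+q^{a+\alpha/2}\,T(a+\alpha,\,b+1-\alpha),\label{eq:c1}\\
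  T(a,b)&=T(a,b+1)+q^{b+\alpha/2}\,T(a+1-\alpha,\,b+\alpha).\label{eq:c2}
\end{align}

\begin{lemma}[Theta system]\label{lem:thetasys}
There is a transfer system with $X_1^{(0)}=T(0,0)$ whose initial vector
contains $T(a,-a)$ for all $0\le a<\alpha$.
\end{lemma}

\begin{proof}
Expand $T(a,b)$ by \eqref{eq:c1} if $a\le b$, and by \eqref{eq:c2} if $a>b$.
In both resulting terms $a+b$ has increased by $1$ and $a-b$ has changed
parity. The condition $|a-b|\le2\alpha$ is preserved. So $2\alpha$ rounds of
expansion express the series $T(\alpha l+\delta,\alpha l-\delta)$, for integers
$|\delta|\le\alpha$, through the same series with $l+1$ in place of $l$. The
coefficients are fixed elements of $\Z_{\ge0}[x,q^{\pm1}]$, evaluated at
$x=q^{\alpha l}$.

The only contribution not divisible by $x$ comes from choosing the first term
every time. Then $a-b$ moves to $0$ and afterwards alternates between $0$ and
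$1$, so it ends at $\delta=0$. Keep only the values of $\delta$ that can be
reached from $0$, and list $\delta=0$ first. Conditions (1)--(3) of
Definition~\ref{def:system} then hold with $s=\alpha$. Finally, for
$1\le\delta<\alpha$, start at $0$ and choose the second term in round
$2\delta+1$ only. This ends at $a-b=2\delta$, so $\delta$ can be reached.
\end{proof}

\subsection{Bressoud's sums}
For even $N\ge4$ and $1\le i\le N$ put
\[
  S_i(x)=\sum_{n_1\ge\dots\ge n_{N-1}\ge0}
  \frac{x^{n_1+\dots+n_{N-1}}\,q^{n_1^2+\dots+n_{N-1}^2+n_i+\dots+n_{N-1}}}
  {(q;q)_{n_1-n_2}\cdots(q;q)_{n_{N-2}-n_{N-1}}(q^2;q^2)_{n_{N-1}}},
\]
and $S_0=0$. Clearly $S_1(x)=S_N(xq)$. We quote from Bressoud
\cite{Bressoud79,Bressoud80} the recurrence and the evaluation
\begin{align}
  S_i(x)-S_{i-2}(x)&=(xq)^{i-2}(1+xq)\,S_{N-i+1}(xq)&&(2\le i\le N),
  \label{eq:Brec}\\
  S_i(1)&=\frac{(q^i;q^{2N})_\infty(q^{2N-i};q^{2N})_\infty
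  (q^{2N};q^{2N})_\infty}{(q;q)_\infty}&&(1\le i<N).\label{eq:Bprod}
\end{align}

\begin{lemma}[Bressoud system]\label{lem:bressoud}
The series $S_i(q^{2l})$, for $i=N-1,N-3,\dots,1$, form a transfer system of
step $2$.
\end{lemma}

\begin{proof}
Sum \eqref{eq:Brec} over indices of fixed parity. For odd $i$ this expresses
$S_i(x)$ through the $S_j(xq)$ with $j$ even, and the only term whose
coefficient is not divisible by $x$ is $S_N(xq)$. For even $i$ it expresses
$S_i(x)$ through the $S_j(xq)$ with $j$ odd, and the only such term is
$S_{N-1}(xq)$. Composing the two gives condition (1). Every odd $j$ occurs in
the expansion of $S_N$, so all entries of $W$ are positive. Condition (3) is
clear.
\end{proof}

By \eqref{eq:Bprod}, $S_i(1)$ differs by a power of $q$ from
\[
  \chi_i=g_{i,2N}(\tau)\,\frac{\eta(2N\tau)}{\eta(\tau)},
\]
which is a unit of $\MM$. From \eqref{eq:gS},
\begin{equation}\label{eq:chi}
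  \rho_0(\chi_i)=1-\frac3{2N},\qquad
  \mu(\chi_i)=\frac{2\sin(\pi i/2N)}{\sqrt{2N}}.
\end{equation}
For odd $i$ we have $\mu(\chi_i/\chi_1)=1+\sum_{j=1}^{(i-1)/2}2\cos(\pi j/N)$.
The ring $\Z[2\cos(\pi/N)]$ is spanned over $\Z$ by $1$ and the numbers
$2\cos(\pi j/N)$ with $0<j<N/2$. Hence
\begin{equation}\label{eq:span}
  \OO_N=\sum_{i<N\text{ odd}}\Z[1/N]\;\mu(\chi_i/\chi_1).
\end{equation}

\section{Integral theta expansions}\label{sec:theta}

\subsection{The theta ring}
Let $\TT_k$ be the group of series $\sum_{v\in\Q^k}\varphi(v)q^{|v|^2/2}$,
where $\varphi\colon\Q^k\to\Z$ is supported on $K^{-1}\Z^k$ and periodic
modulo $K\Z^k$ for some $K\ge1$. Then $\TT_k\TT_l\subset\TT_{k+l}$.

By diagonalization and the four-square theorem, the orthogonal sum of four
copies of a positive-definite rational quadratic space is isometric to $\Q^k$
with the standard form, for the appropriate $k$. So the fourth power of a
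theta series of rank $r$ with periodic integer weights lies in $\TT_{4r}$.
Likewise $\TT_k$ is stable under $\tau\mapsto s\tau$, $s\in\Q_{>0}$, when
$4\mid k$. In particular
\begin{equation}\label{eq:members}
  E_4\in\TT_8,\qquad\eta^{23}\in\TT_{23},\qquad\Delta\in\TT_{24},\qquad
  \Delta(M\tau)^M/\Delta(\tau)\in\TT_{24(M-1)}.
\end{equation}
Indeed, $E_4$ is the theta series of the lattice $E_8\subset\Q^8$. The
pentagonal number theorem gives $\eta^4\in\TT_4$, and Jacobi's formula
$\eta^3=\frac12\theta_2\theta_3\theta_4$ gives $\eta^3\in\TT_3$. Finally
$\eta(M\tau)^M/\eta(\tau)$ is the theta series of a coset of a lattice of rank
$M-1$ \cite{GKS}.

For $c\in\Q_{>0}$ define
\[
  \RR_c=\bigcup_{m,M\ge1,\ 24m/M\le c}\ \frac{\TT_{24m}}{\Delta(M\tau)^m}.
\]
By \eqref{eq:members}, the group indexed by $(m,M)$ is contained in those
indexed by $(m+1,M)$ and by $(mM',MM')$. So every finite subset of $\RR_c$
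lies in one such group with $24m/M=c$. It follows that $\RR_c$ is an additive
group, that $\RR_c\RR_{c'}\subset\RR_{c+c'}$, and that
\begin{equation}\label{eq:denoms}
  \frac{\TT_{24m}}{\Delta(M_1\tau)\cdots\Delta(M_m\tau)}\subset\RR_c
  \qquad\text{if}\quad\sum_i\frac{24}{M_i}\le c.
\end{equation}

\begin{theorem}[Integral theta expansion]\label{thm:integral}
Let $g\in\MM$ and $c\in\Q_{>0}$. If $\rho_\xi(g)<c$ at every cusp, then
$g\in\RR_c$.
\end{theorem}

We first treat rational coefficients, then integer coefficients without a
bound on $c$, and then combine the two by means of a congruence.

\subsection{Rational expansions}
The next lemma is a weak case of the basis problem. Sharper results are in
\cite{Waldspurger,Muller}. We include a short proof by Rankin's unfolding
method.

\begin{lemma}\label{lem:basis}
A cusp form of weight $w=12m$ on a congruence subgroup, with rational
coefficients, lies in $\Q\TT_{2w}$.
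\end{lemma}

\begin{proof}
By linear algebra and rescaling, it suffices to show that $S_w(\Gamma_1(N))$
lies in $V=\CC\TT_{2w}\cap M_w(\Gamma_1(N))$. The space $\CC\TT_{2w}$ is stable
under $\SL_2(\Z)$, by Poisson summation, and under rescaling. Hence it is
stable under $\mathrm{GL}_2^+(\Q)$, and $V$ is stable under the Hecke and
diamond operators. For a large prime $p\equiv1\pmod N$, the operator
$T_p-1-p^{w-1}$ kills the Eisenstein series and is invertible on cusp forms.
It is therefore enough to show that a cusp form $g=\sum b(n)q^n$ on
$\Gamma_1(N)$ that is orthogonal to $V$ vanishes.

We may assume that $g$ has a character $\omega$, necessarily even. Taking
traces shows that $g$ is orthogonal to all of $\CC\TT_{2w}$. Fix $n\ge1$ and
choose $v^0\in\Z^8$ with first coordinate $1$ and $|v^0|^2=n$. Let $K$ be a
multiple of $N$. For $v\in\Z^8$ put $\varphi(v)=\omega(v_1)$ if
$\gcd(v_1,K)=1$ and $v\equiv v_1v^0\pmod K$, and $\varphi(v)=0$ otherwise.
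Then $\theta=\sum\varphi(v)q^{|v|^2}$ lies in $\CC\TT_8$. It has weight $4$
and character $\omega$ on $\Gamma_0(4K^2)$ \cite[\S2]{Shimura73}.

Let $\mathcal E$ be the Eisenstein series of weight $w-4$ attached to the cusp
$\infty$ of $\Gamma_0(4K^2)$. It is a linear combination of rescalings of
$E_{w-4}$, which is a polynomial in $E_4$ and $\Delta$. So
$\theta\mathcal E\in\CC\TT_{2w}$. Unfolding
$\langle g,\theta\mathcal E\rangle=0$ gives
\[
  \sum_{0\ne v\in\Z^8}\overline{\varphi(v)}\,b(|v|^2)\,|v|^{2-2w}=0.
\]
By Hecke's bound the terms are $O(|v|^{2-w})$, uniformly in $K$. This is
summable because $w\ge12$. Let $K$ tend to infinity through the factorials.
Only $v=\pm v^0$ survive, and dominated convergence gives $b(n)=0$.
\end{proof}

\subsection{Removing denominators}
\begin{lemma}\label{lem:crude}
Every $g\in\MM$ lies in $\RR_c$ for some $c$.
\end{lemma}

\begin{proof}
The union $\RR$ of all the $\RR_c$ is a ring that is stable under rescaling.
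By Lemma~\ref{lem:gen} it suffices to treat $g_{a,N}^{\pm1}$. The triple
product identity gives
\[
  g_{a,N}(\tau/N)=\frac{\eta(\tau)^{23}}{\Delta(\tau)}
  \sum_{n\in\Z}(-1)^nq^{(n+a/N-1/2)^2/2},
\]
so $g_{a,N}\in\RR$. The inverse of $\prod_{0<a<N}g_{a,N}^{12}$ is
$\Delta(N\tau)/\Delta(\tau)\in\RR$. Hence each $g_{a,N}$ is a unit of $\RR$.
\end{proof}

\begin{lemma}[Frobenius congruence]\label{lem:frob}
For each prime $p$ there is an $H\in\TT_{24(p-1)}$ such that
\[
  \Theta(\tau)^p-\Theta(p\tau)H(\tau)\in p\,\TT_{24p}
  \qquad\text{for all }\Theta\in\TT_{24}.
\]
\end{lemma}

\begin{proof}
The space $(\Q^{24})^p$ is the orthogonal sum of the diagonal and the subspace
$V_0$ on which the $p$ components add up to zero. Let $H$ be the theta series
of the lattice $\Lambda=V_0\cap\Z^{24p}\cong A_{p-1}^{24}$. If $\Theta$ has
weight function $\varphi$, then $\Theta^p$ has weight function
$\varphi^{\otimes p}$, and $\Theta(p\tau)H$ has weight function
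\[
  (v,\dots,v)+y\longmapsto\varphi(v)\mathbf 1_\Lambda(y)\qquad(y\in V_0).
\]
Let $\psi$ be the difference of these two functions. It is invariant under the
cyclic shift $\sigma$ of the components, and it is divisible by $p$ on the
diagonal.

Suppose $\psi$ is periodic modulo $K\Z^{24p}$, and split its theta series
according to the cosets of $pK\Z^{24p}$. Cosets not fixed by $\sigma$ come in
groups of $p$ with equal contributions. If the coset of $x$ is fixed, then $x$
is congruent modulo $K\Z^{24p}$ to the diagonal point
$\frac1p\sum_i\sigma^ix$, and so $p\mid\psi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Choose a positive rational $c'=24m/M<c$ that exceeds every $\rho_\xi(g)$. By
\eqref{eq:rho}, $\rho_\xi(\Delta(M\tau))\le-24/M$, so $g\,\Delta(M\tau)^m$ is a
cusp form. By Lemma~\ref{lem:basis}, $ng\in\RR_{c'}$ for some integer $n\ge1$.
We remove the prime factors of $n$ one at a time. It suffices to prove that,
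for a prime $p$ and any positive rationals $c'$ and $\varepsilon$,
\[
  g\in\MM\ \text{ and }\ pg\in\RR_{c'}\quad\Longrightarrow\quad
  g\in\RR_{c'+\varepsilon}.
\]

Write $\Delta_a=\Delta(a\tau)$. By Lemma~\ref{lem:crude},
$g\Delta_a^D\in\TT_{24D}$ for some $a,D\ge1$. Choose $j$ with $p^j\ge D$ and
$24/p^j\le\varepsilon/2$. Put $\ell=(p^j-1)/(p-1)$, and choose $b$ with
$24p\ell/b\le\varepsilon/2$. In the graded ring $\bigoplus_k\TT_k$ modulo $p$,
Lemma~\ref{lem:frob} and induction on $j$ give
\[
  \Delta_a^{p^j}\equiv\Delta_{p^ja}H^\ell,
  \qquad
  \Delta_b^{p\ell}\equiv\Delta_{pb}^\ell H^\ell .
\]
Since $p^j+\ell=1+p\ell$, the numerator and denominator of
\[
  h=\frac{\Delta_a^{p^j}\,\Delta_{pb}^\ell}{\Delta_{p^ja}\,\Delta_b^{p\ell}}
\]
are congruent modulo $p\TT_{24(1+p\ell)}$. By \eqref{eq:denoms}, both
$(h-1)/p$ and $hg$ lie in $\RR_\varepsilon$. Therefore
\[
  g=hg-\frac{h-1}p\cdot pg\ \in\ \RR_{c'+\varepsilon}.\qedhere
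\]
\end{proof}

\section{Dissection into pieces of uniform growth}\label{sec:dissect}

For $f\in\Z((q))$ write $f_{r,M}=\sum_{n\equiv r\ (M)}f[n]q^n$. Different
residue classes can have different growth rates. The next result shows that one
finite dissection separates them all.

\begin{proposition}\label{prop:dissect}
Let $f\in\MM$ be invariant under $\Gamma_1(N_0)$, with $N_0>1$ and
$f\succeq0$. There is a power $d$ of $N_0$ such that, for each $r$, either
$f_{r,d}$ is constant or there are $c,\kappa>0$ with
\begin{equation}\label{eq:uniform}
  f_{r',M}\sim\frac\kappa M\,e^{\pi^2c/(6t)}\qquad(q=e^{-t},\ t\to0^+)
\end{equation}
for every power $M\ge d$ of $N_0$ and every $r'\equiv r\pmod d$.
\end{proposition}

\begin{proof}
For $\xi=b/m$ in lowest terms, with $m\ge1$, choose
$\gamma=\sm{b}{b'}{m}{b^*}\in\SL_2(\Z)$ and write
$f\circ\gamma=\sum\alpha_\nu q^\nu$. Here $\nu\in N_0^{-1}\Z$ and
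$\alpha_\nu\in\Q(e(1/N_0))$. Since $\gamma^{-1}(\xi+iy)=-b^*/m+i/(m^2y)$,
\[
  f\Bigl(\xi+\frac{it}{2\pi}\Bigr)
  =\sum_{c>0}\mu_c(\xi)\,e^{\pi^2c/(6t)}+O(1),
  \qquad
  \mu_c(\xi)=\alpha_\nu\,e(-\nu b^*/m),\quad\nu=-\frac{cm^2}{24}.
\]
If $\mu_c(\xi)\ne0$, then $cm^2$ lies in a fixed finite set. So for each
$\varepsilon>0$ only finitely many pairs $(c,\xi\bmod1)$ with
$c\ge\varepsilon$ contribute.

Let $\Omega=\prod_{p\mid N_0}\Z_p$, with Haar measure of mass one. Define
locally constant functions
\[
  \Phi_c(x)=\sum_{\xi\in\Z[1/N_0]/\Z}e(-x\xi)\,\mu_c(\xi)\qquad(x\in\Omega).
\]
If $M$ divides a power of $N_0$, orthogonality of characters gives
\begin{equation}\label{eq:Phi}
  f_{r,M}=\sum_{c>0}\Bigl(\int_{r+M\Omega}\Phi_c\Bigr)e^{\pi^2c/(6t)}+O(1).
\end{equation}
We need two properties of these functions.

\smallskip
(a) \emph{If $\lambda\in1+N_0\Omega$, then $\Phi_c(\lambda^2x)$ is a Galois
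conjugate of $\Phi_c(x)$.} Let $\sigma_\lambda$ raise the roots of unity of
order dividing a power of $N_0$ to the power $\lambda$. It fixes each
$\alpha_\nu$. Replace $b$ and $b^*$ by integers congruent to $\lambda^{-1}b$
and $\lambda b^*$ modulo $N_0m$, and adjust $b'$ to keep the determinant. The
new matrix is congruent to $\gamma$ modulo $N_0$, so it gives the same
$\alpha_\nu$. Thus $\sigma_\lambda\mu_c(\xi)=\mu_c(\lambda^{-1}\xi)$, and hence
$\sigma_\lambda\Phi_c(x)=\Phi_c(\lambda^2x)$.

\smallskip
(b) \emph{For each $p\mid N_0$ there is a $j$ such that, on $p^j\Omega$, every
$\Phi_c(x)$ is independent of the component $x_p$.} The function
$\tilde f=\sum_nf[p^jn]q^n=p^{-j}\sum_{b\bmod p^j}f((\tau+b)/p^j)$ is again
invariant under $\Gamma_1(N_0)$. At a cusp whose denominator is divisible by
$p$, formula \eqref{eq:rho} applies with $\delta=1$. It gives
$\rho_\xi(\tilde f)<24/N_0$ for large $j$, so $\tilde f$ has no pole there.
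Hence the functions $\tilde\Phi_c$ attached to $\tilde f$ do not depend on
$x_p$. By \eqref{eq:Phi}, $\Phi_c(p^jx)=p^j\tilde\Phi_{p^jc}(x)$, which proves
(b).

\smallskip
Now let $x\in\Omega$. If some $\Phi_c(x)$ is nonzero, take the largest such
$c$. On a neighbourhood of $x$, the function $\Phi_c$ is a nonzero constant
and $\Phi_{c'}=0$ for all $c'>c$. If instead every $\Phi_c$ vanishes at $x$,
then by (a) they all vanish at the points $\lambda^2x$. By (b) they still
vanish when the zero components of these points are replaced by sufficiently
small ones. The resulting points form a neighbourhood of $x$.

By compactness there is a power $d$ of $N_0$ such that one of these two
descriptions holds on each class $r+d\Omega$. In the first case \eqref{eq:Phi}
gives \eqref{eq:uniform}, and $\kappa>0$ because $f\succeq0$. In the second
case $f_{r,d}$ stays bounded as $q\to1^-$. Its coefficients are nonnegative
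integers, so it is a Laurent polynomial. It is also a modular function, with
no pole at any finite cusp, and so it is constant.
\end{proof}

\section{Matching at the cusp and the proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $f\in\MM$ with $f\succeq0$. Since $\KK$ is stable under rescaling, we may
assume that $f$ is invariant under $\Gamma_1(N_0)$ with $6\mid N_0$. Take $d$
from Proposition~\ref{prop:dissect}. Constant pieces lie in $\KK$, so fix a
class $r$ for which \eqref{eq:uniform} holds.

Put $N=N_0d^2$. The function $f_{r,d}$ is invariant under $\Gamma_1(N)$, with
$\rho_0(f_{r,d})=c$ and $\mu(f_{r,d})=\kappa/d$. Hence $c\in\frac{24}N\Z$, and
$\kappa\in\OO_N$ by Lemma~\ref{lem:gen}. For $M=N^j$ and $r'\equiv r\pmod d$
put
\[
  F(\tau)=f_{r',M}(\tau/M)
  =\frac1M\sum_{b\bmod M}e(-r'b/M)\,f\Bigl(\frac{\tau+b}M\Bigr).
\]
It suffices to show that all these functions lie in $\KK$ for one large value
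of $j$. Each is $N$-pure, and \eqref{eq:uniform} gives
\[
  \rho_0(F)=cM\in24\Z,\qquad\mu(F)=\kappa/M\in\OO_N.
\]

Suppose that $\xi=a/m$ is not $N$-regular, and let $p$ be a prime dividing
$\gcd(m,N)$. For $\beta=\sm{1}{b}{0}{M}$, the number $\delta$ in
\eqref{eq:rho} divides $M$ and is prime to $p$, so $\delta\le M/2^j$. For large
$j$, uniformly in $r'$,
\begin{equation}\label{eq:gap}
  \rho_\xi(F)\le4^{-j}M\max_{\xi'}\rho_{\xi'}(f)\le\tfrac12cM .
\end{equation}

With the functions $\chi_i$ of Section~\ref{sec:rec} for this $N$, define
\[
  U=\frac{\Delta(2\tau)}{\Delta(\tau)}\,\chi_1^{24N}=q\,u^{24}\chi_1^{24N},
  \qquad k=cM-24(N-1).
\]

\begin{proposition}[Signed expansion]\label{prop:signed}
For all large $j$ and all $r'$, we have
$F\in\sum_{i<N\text{ odd}}U\,(\chi_i/\chi_1)\,\RR_k$.
\end{proposition}

\begin{proof}
The functions $U^{\pm1}$ and $\chi_i/\chi_1$ are $N$-pure. By \eqref{eq:chi},
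\[
  \rho_0(U)=24(N-1),\qquad
  \mu(U)=2^{-12}\Bigl(\frac{2-2\cos(\pi/N)}{2N}\Bigr)^{12N}.
\]
The number $\mu(U)$ is a unit of $\OO_N$, because
$\prod_{0<a<2N}(2-2\cos(\pi a/N))=4N^2$. So $G=F/U$ is $N$-pure, with
$\rho_0(G)=k$ and $\mu(G)\in\OO_N$. By \eqref{eq:span},
\[
  \mu(G)=\sum_i\nu_i\,\mu(\chi_i/\chi_1),\qquad\nu_i\in\Z[1/N].
\]
We now cancel the leading term of $G$ at $0$ without creating large poles at
the cusps that are not $N$-regular.

Let $C$ bound $|\rho_\xi(U)|$ and $|\rho_\xi(\chi_i/\chi_1)|$ for all $\xi$ and
$i$, and fix an integer $l$ with $72l>C$. These choices do not depend on $j$.
Put
\[
  Z=\bigl(\Delta(N\tau)/\Delta(\tau)\bigr)^{Nl}.
\]
By \eqref{eq:members}, $Z\in\RR_{24(N-1)l}$. We have $\rho_0(Z)=24(N-1)l$ and
$\mu(Z)=N^{-12Nl}$. By \eqref{eq:rho}, $\rho_\xi(Z)\le24(N-4)l$ if $\xi$ is not
$N$-regular. Take $j$ so large that \eqref{eq:gap} holds, that
$\frac12cM+C<k$, and that $k'=k-24(N-1)l$ is positive. Then $24\mid k'$.

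By the four-square theorem we can choose $v_i\in\Z[1/N]^{k'}$ such that the
exponents of $q^{|v_i|^2/2}\chi_i/\chi_1$ and of $G$ lie in the same class
modulo $\Z$. Let $K>1$ be a power of $N$ for which all $Kv_i$ and $K\nu_i$ are
integral. Define
\[
  Y_i=\nu_iK^{k'}N^{12Nl}\cdot\frac{Z}{\Delta^{k'/24}}
  \sum_{v\in v_i+K\Z^{k'}}q^{|v|^2/2}\ \in\ \RR_k .
\]
The function $Y_i$ is $N$-pure, with exponents in $|v_i|^2/2+\Z$. As
$t\to0^+$ the theta series is asymptotic to $K^{-k'}(2\pi/t)^{k'/2}$, so
\[
  Y_i=(\nu_i+o(1))\,e^{\pi^2k/(6t)}.
\]
If $\xi$ is not $N$-regular, then $\rho_\xi(Y_i)\le24(N-4)l+k'=k-72l$.

Consider the $N$-pure function $g=G-\sum_i(\chi_i/\chi_1)Y_i$. By
\eqref{eq:asym} and the choice of the $\nu_i$, we have $\rho_0(g)<k$. By
Lemma~\ref{lem:galois} the same bound holds at every $N$-regular cusp. At the
other cusps
\[
  \rho_\xi(g)\le\max\bigl(\tfrac12cM+C,\ k-72l+C\bigr)<k.
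\]
Theorem~\ref{thm:integral} gives $g\in\RR_k$, and
$F=Ug+\sum_iU(\chi_i/\chi_1)Y_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The finitely many elements of $\RR_k$ in Proposition~\ref{prop:signed} lie in
one group $\TT_{kM'}/\eta(M'\tau)^{kM'}$ with $24\mid kM'$. Since $\TT_{kM'}$
is stable under rescaling, each of them is the value at $M'\tau$ of an element
of $\TT_{kM'}/\eta^{kM'}$. Choose an even $K$ that serves for all the weight
functions involved. These elements of $\TT_{kM'}/\eta^{kM'}$ are integer
combinations of products of $kM'$ factors
\[
  \frac1{\eta(\tau)}\sum_{v\in a/K+K\Z}q^{v^2/2}
  =q^{a^2/(2K^2)-1/24}\,T(a,-a),\qquad0\le a<K^2,
\]
where we used \eqref{eq:Ttheta} with $\alpha=K^2$.

Let $X^{(l)}$ be the tensor product of $23$ Euler systems, $24N$ Bressoud
systems, and $kM'$ theta systems in the base $q^{M'}$
(Lemmas~\ref{lem:thetasys} and~\ref{lem:bressoud}).
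Proposition~\ref{prop:signed} gives $F=u\,PX^{(0)}$, where the entries of $P$
are finite integer combinations of rational powers of $q$. The entries of
$uX^{(0)}$ have integer exponents, so we may discard the monomials of $P$ whose
exponents are not in $r'/M+\Z$. Thus
\[
  q^{-r'/M}F=u\,P'X^{(0)}
\]
for a row vector $P'$ over $\Z[q^{\pm1}]$.

The left side has nonnegative coefficients and is asymptotic to
$(\kappa/M)e^{\pi^2cM/(6t)}$. Up to a power of $q$, the series $uX_1^{(0)}$ is
a modular function with $\mu>0$. Each of its $24$ factors $u$ contributes
$\frac12$ to $\rho_0$, and each theta factor contributes $1/M'$. So its value
of $\rho_0$ is
\[
  12+24N\Bigl(1-\frac3{2N}\Bigr)+k=cM.
\]
Hence $F/(uX_1^{(0)})$ has a positive limit as $q\to1^-$.
Theorem~\ref{thm:transfer} gives $F\in\KK$. Rescaling and summing over $r'$ and
$r$ gives $f\in\KK$, and Appendix~\ref{app:base} puts $f$ in the form
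\eqref{eq:main}.
\end{proof}

\section{Consequences, generality, and remaining problems}
\label{sec:consequences}

\subsection{Dilogarithms and monotonicity}
Let $\mathrm L$ be the Rogers dilogarithm, with $\mathrm L(1)=\pi^2/6$.

\begin{corollary}\label{cor:dilog}
Let $f$ be a nonconstant modular function with nonnegative integer
coefficients, written as in \eqref{eq:main}.
\begin{enumerate}
\item For one of the matrices $A=A_\nu$, the solution $z\in(0,1)^r$ of
  $1-z_i=\prod_jz_j^{A_{ij}}$ satisfies
  \[
    \rho_0(f)=\frac6{\pi^2M}\sum_i\mathrm L(1-z_i).
  \]
\item We have $f[x+M]\ge f[x]$ for all but finitely many $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[\S2]{VZ}, $t\log f_{A,B,C}(e^{-t})\to\sum_i\mathrm L(1-z_i)$. There
is no cancellation in \eqref{eq:main}, so the fastest-growing summand gives
(1). In \eqref{eq:nahm} every term with $n\ne0$ has a factor $1/(1-q)$. Hence
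$(1-q^M)f$ has only finitely many negative coefficients, which is (2).
\end{proof}

For a character of a unitary rational theory, $\rho_0(f)$ is the central
charge. Part (1) is then a dilogarithm formula derived from a sum form of the
character, as proposed in \cite{NRT}.

\subsection{Other weights}
Let $g$ be a holomorphic modular form of weight $k/2$ on a congruence
subgroup, with nonnegative integer coefficients. Then Theorem~\ref{thm:main}
applies to $g/\eta^k$. The denominator cannot be dropped when $k>0$ and
$g\ne0$, because such a form grows like a power of $1/t$, while a Nahm sum of
positive rank grows exponentially in $1/t$.

\subsection{Remaining problems}
The function $j(2\tau)$ has no odd exponents, so by
Corollary~\ref{cor:dilog}(2) it has no expansion \eqref{eq:main} with $M=1$.
We do not know whether $M=1$ is always possible for the characters in
Corollary~\ref{cor:voa}. Our proof changes the base in
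Theorem~\ref{thm:euler}, in Theorem~\ref{thm:integral} and in the dissection.
We also leave open whether the summands in \eqref{eq:main} can be chosen
modular, and which modular functions need only one summand.

\appendix

\section{An exponent calculation}\label{app:exp}

We show that the series $a_k$ of \eqref{eq:ak} is a Nahm sum in the base
$q^4$. The quasi-periodicity of the triple product gives, for $n\in\Z$,
\[
  \frac{(-q;q^2)_\infty}{1+q^{4n+1}}
  =q^{2n^2-n}\,(-q^{4n+5};q^4)_\infty\,(-q^{3-4n};q^4)_\infty .
\]
Expand the two products and $1/(q^4;q^4)_\infty$ by \eqref{eq:classical}. With
$n=i-j$ this gives
\[
  a_k=\sum_{i,j,r,s\ge0}
  \frac{q^{\,4ij+(2n+k)(2n+k+1)+2n^2-n+2r^2+(4n+3)r+2s^2+(1-4n)s}}
  {(q^4;q^4)_i\,(q^4;q^4)_j\,(q^4;q^4)_r\,(q^4;q^4)_s}.
\]
The quadratic part of the exponent is
\[
  4ij+6n^2+2r^2+4nr+2s^2-4ns=(i+j)^2+n^2+2(r+n)^2+2(s-n)^2,
\]
which is positive definite in $(i,j,r,s)$.

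\section{Passing to a common base}\label{app:base}

The following device is due to Vlasenko and Zwegers \cite{VZ}. Given finitely
many series \eqref{eq:mixed}, choose an integer $M\ge1$ for which all the
numbers $m_i=M/d_i$ are integers. Compare coefficients of $z^{n_i}$ in
$(-z;q^{d_i})_\infty=\prod_{0\le j<m_i}(-zq^{jd_i};q^M)_\infty$. This gives
\[
  \frac1{(q^{d_i};q^{d_i})_{n_i}}
  =q^{-d_i\binom{n_i}2}\sum_{\sum_jn_{ij}=n_i}\ \prod_{0\le j<m_i}
  \frac{q^{M\binom{n_{ij}}2+jd_in_{ij}}}{(q^M;q^M)_{n_{ij}}}.
\]
After substitution in \eqref{eq:mixed}, all denominators have base $q^M$. The
quadratic part of the exponent becomes
\[
  \frac12n^TAn+\frac M2\sum_{i,j}\Bigl(n_{ij}-\frac{n_i}{m_i}\Bigr)^2,
\]
which is positive definite in the variables $n_{ij}$.

\section{Proof of the ratio limit}\label{app:ratio}

We prove Lemma~\ref{lem:ratio} by a standard local limit argument. More
precise estimates for such polynomials are in \cite{OR}. By symmetry assume
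$n\le d_L/2$. Let $X=\sum_{l\le L}l\,\epsilon_l$, where the
$\epsilon_l\in\{0,1\}$ are independent with mean $p_l=1/(1+e^{tl})$. Choose
$t\ge0$ so that $X$ has mean $n$. Then $\Pr(X=n+j)$ is proportional to
$u_L[n+j]e^{-tj}$.

Put $m=\lfloor\min(L,1/t)\rfloor$. Since $p_l\le e^{-tl}$, we have
$\sum_ll^ap_l\ll(m+1)^{a+1}$ for $a=1,2,3$. The case $a=1$ shows that
$m\to\infty$ with $n$, and hence $t\to0$. For $l\le m$ we have
$\frac14\le p_l\le\frac12$, so the variance $\sigma^2$ of $X$ satisfies
$\sigma^2\asymp m^3$. The sum of the third absolute moments is
$O(m^4)=o(\sigma^3)$. By Lyapunov's theorem, $(X-n)/\sigma$ tends to a standard
normal variable.

For $|y|\le\pi$, and absolute constants $c_1,c_2>0$,
\[
  \bigl|\mathbb E\,e^{iyX}\bigr|
  \le\exp\Bigl(-c_1\sum_{l\le m}\sin^2\frac{ly}2\Bigr)
  \le\exp\bigl(-c_2\min(m^3y^2,m)\bigr).
\]
Apply Fourier inversion to $\sigma\Pr(X=n+j)$. The range $|y|>1/m$ contributes
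$O(\sigma e^{-c_2m})=o(1)$. In the remaining range we rescale $y$ by $\sigma$
and use dominated convergence. Thus $\sigma\Pr(X=n+j)\to(2\pi)^{-1/2}$ for each
fixed $j$, along any sequence of pairs $(L,n)$ with $n\to\infty$. Since
$t\to0$, the lemma follows.

\end{document}
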